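\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Condition}[Theorem]{Condition}
\newtheorem{Construction}[Theorem]{Construction}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Exact closure of marginal dynamics]{Exact closure of the marginal dynamics of probabilistic cellular automata on trees and expanders}
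\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The local-field equation describes a probabilistic cellular automaton on the $\kappa$-regular tree through the law of the entire history of a vertex and its neighbors. We show that, when the sensitivity of the rule to its neighborhood is at most a small multiple of $\sqrt\kappa$, the one-vertex, one-time marginal obeys a closed equation with exponentially fading memory. The closure is exact at fixed degree, up to an exponentially decaying initial transient. It requires neither reversibility, nor monotonicity, nor uniqueness of the stationary law. The same equation governs the empirical measure on random regular graphs, from every initial configuration and for exponentially long times. For a fixed smooth rule without self-dependence and large degree, the equation is a smooth perturbation of the mean field map. We deduce that noisy three-majority dynamics, and a class of similar automata, have a single critical point with mean field exponents on every regular tree of sufficiently large degree.
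\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\X$ be a finite set and $G=(V,E)$ a $\kappa$-regular graph. We consider the Markov chain on $\X^V$ in which, given $X(k)$, the states at time $k+1$ are independent with
\begin{equation}\label{eq:pca}
\PP\big(X_v(k+1)=y \,\big|\, X(k)\big)=p\big(y\,\big|\,X_v(k),\mu_v(X(k))\big),
\qquad
\mu_v(x)=\frac1\kappa\sum_{u\sim v}\delta_{x_u}.
\end{equation}
Such a chain is a \emph{probabilistic cellular automaton}, and $p$ is its \emph{rule}. Lacker, Ramanan and Wu \cite{LRW} proved that on the regular tree the marginal law of a vertex and its neighbors solves an autonomous recursion, the \emph{local-field equation}. This equation is exact for every rule, but it is hard to use at large times, for two reasons. Its unknown is a law on trajectories, whose dimension grows exponentially with $k$. And its link to large finite graphs \cite{LRW,LRWconv} holds over fixed time horizons only.

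The aim of this article is to remove both obstacles for a class of rules that exhibits phase transitions and oscillations. Let $a<1$ measure the dependence of the rule on the current state of the vertex, and let $L$ measure its sensitivity to $\mu_v$ (Condition \ref{cond:rule}). Suppose that
\begin{equation}\label{eq:regime}
a+32L/\sqrt\kappa\le 1 .
\end{equation}
We prove that the law $m(k)$ of a single vertex, for the automaton on the tree with i.i.d.\ initial states, satisfies
\begin{equation}\label{eq:closed-intro}
m(k)=\Phi\big(m(k-1),m(k-2),\dots\big)+O(\rho^k),\qquad \rho<1,
\end{equation}
where $\Phi$ depends exponentially weakly on its older arguments. All other local statistics are functions of the same history. Phase transitions already occur when $L$ is of order one, so \eqref{eq:regime} reaches far beyond the uniqueness regime. It holds for every smooth, strictly positive rule once $\kappa$ is large.

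\subsection{Informal derivation of the closed equation for two states}

Take $\X=\{-1,1\}$, and let the new spin at $v$ have mean $f(s_v)$, where $s_v$ is the average spin of the neighbors of $v$. A small change in the expected spins is first averaged over neighborhoods and then multiplied by $f'$. A spatially constant change survives the averaging, and it grows if $|f'|>1$. This is how phase transitions arise. On a random regular graph, a change with spatial mean zero is reduced in $\ell^2$ by a factor of about $2/\sqrt\kappa$. So if $|f'|\ll\sqrt\kappa$, the constant direction should be the only unstable one.

We remove that direction by hand. Let $\bar s$ be the average spin over the whole graph, choose a sequence of \emph{targets} $\sigma(k)$, and use $s_v-\bar s+\sigma(k)$ in place of $s_v$ at time $k$. We call this the \emph{steered} system. If it forgets its initial condition, then its magnetization is a function $\Phi$ of the past targets. The original automaton is the steered system whose targets equal its own magnetization, and this is \eqref{eq:closed-intro}.

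The forgetting cannot be proved by counting disagreements in a coupling. Disagreements carry no sign, so they do not see the cancellation, and they can multiply at rate $|f'|$. We track instead the Euclidean norm of the discrete gradient of an observable. A Bessel inequality for likelihood ratios shows that this norm contracts (Proposition \ref{prop:contract}).

\subsection{Finite graphs and critical behavior}

The contraction holds on finite expanders, uniformly over configurations. This gives our second result, Theorem \ref{thm:graph}. On a random regular graph with $n$ vertices, started from any configuration, the empirical measure satisfies the closed equation up to an arbitrarily small error until time $e^{cn}$. If the solution on the tree is stable, then the local-field approximation itself is valid until time $e^{cn}$ (Corollary \ref{cor:uniform}).

For a fixed rule without self-dependence, we also show that $\Phi$ is smooth and close to the mean field map, together with its derivatives, when $\kappa$ is large (Theorem \ref{thm:smooth}). Stationary laws at a fixed degree can then be found by finite-dimensional bifurcation theory. We carry this out for symmetric rules such as noisy three-majority (Theorem \ref{thm:critical}). There is exactly one critical point, the magnetization vanishes there like a square root, and at criticality it decays like $k^{-1/2}$. The same point is the threshold for metastability on random regular graphs.

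These results have limits. They do not cover rules that violate Condition \ref{cond:rule}, such as strongly interacting rules at small degree or the majority of all $\kappa$ neighbors near its critical point. We have not optimized the constant in \eqref{eq:regime}.

\subsection{Background and motivation}

The dynamic cavity recursion of Kanoria and Montanari \cite{KM} is, like the local-field equation, exact and of exponentially growing size. In practice such equations are closed by discarding memory; see \cite{MP} for a recent numerical account. Hu and Ramanan \cite{HR} proved an H-theorem for a Markovian version of the local-field equation for reversible diffusions. They point out that its agreement at large times with the true equation is known in a Gaussian case and expected more generally. Our closure keeps the memory but shows that it is carried by the one-vertex marginal. We know of no earlier exact closure for general rules beyond the uniqueness regime.

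Most long-time results in the presence of several phases concern Ising and Potts dynamics. See Caputo and Martinelli \cite{CM} for trees, and Gheissari, Sly and Sohn \cite{GSS} and Li and Sly \cite{LS} for random regular graphs; \cite{GSS} also treats noisy majority at small noise. The works closest to ours are those of Bauerschmidt, Bodineau and Dagallier \cite{BBD} and Paliy and Sohn \cite{PS}. They treat the Ising model on random regular graphs at inverse temperatures up to order $\kappa^{-1/2}$. They obtain rapid mixing at fixed magnetization and within a phase, respectively, which for that model are stronger conclusions than ours. The idea of setting the top eigenvector aside and regarding the remaining interaction as weak comes from this line of work; see also \cite{EKZ}. Those proofs start from the Gibbs measure, which a general rule does not have. For voting rules on expanders, the mean field map is known to be accurate up to an error controlled by the spectral gap \cite{SS}. That error does not vanish at fixed degree.

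Grinstein, Jayaprakash and He \cite{GJH} predicted that nonreversible automata with spin-flip symmetry have the critical behavior of the Ising model. Rigorous exponents on trees are known for the contact process, through duality and the triangle condition \cite{Sch}. We are not aware of earlier rigorous exponents, on a graph of bounded degree, for a symmetry-breaking transition of a nonreversible automaton.

Several ingredients have classical models. Equation \eqref{eq:closed-intro} is a statement about determining modes in the sense of Foias and Prodi \cite{FP}. Proposition \ref{prop:contract} is a gradient bound of Bakry--\'Emery type, and it may be viewed as a signed version of the spectral Dobrushin condition of Hayes \cite{Hayes}. We obtain smoothness by interpolating between fast convergence and controlled growth of derivatives, a device familiar from KAM theory.

\subsection{Organization of the paper}

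Section \ref{se:results} states the results. Section \ref{se:finite} proves the contraction on finite graphs, derives the closed equation on trees and expanders, and gives a counterexample. Section \ref{se:large} treats large degrees and critical behavior. Three technical lemmas are proved in Appendix \ref{se:app}.

\section{Statements of main results}\label{se:results}

\subsection{Common notation and terminology}

Let $q=|\X|$. We identify probability measures on $\X$ with points of the simplex $\Delta\subset\R^\X$, and we let $\HH=\{h\in\R^\X:\sum_yh_y=1\}$. We write $|\cdot|$ for the Euclidean norm. Derivatives in $h$ are taken along $\HH$.

Let $\T$ be the $\kappa$-regular tree, $\kappa\ge3$, and $B_r$ its ball of radius $r$ around a root. A law $\nu$ on $\X^\T$ is \emph{invariant} if it is preserved by all automorphisms. Its one-vertex marginal is then denoted $\bar\nu$. An \emph{observable} is a function $g:\X^{B_r}\to[0,1]$, for some $r$, that is invariant under the automorphisms of the rooted ball. We put $b(g)=|B_r|$. Invariant laws converge weakly if and only if their integrals against all observables converge.

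For a simple $\kappa$-regular graph $G$ with $n$ vertices and adjacency matrix $A$, set
\[
J=\frac1\kappa A-\frac1n\mathbf 1\mathbf 1^\top,\qquad \lambda(G)=\|J\|_{\mathrm{op}},\qquad \lambda_\kappa=\frac{2\sqrt{\kappa-1}}{\kappa}.
\]
For $x\in\X^V$, let $\bar\mu(x)=\frac1n\sum_v\delta_{x_v}$ and $g_G(x)=\frac1n\sum_vg(x|_{B_r(v)})$. The last sum is over the vertices whose ball is isomorphic to $B_r$. A sequence $G_n$ \emph{converges locally} to $\T$ if, for each $r$, the fraction of such vertices tends to one. The index $n$ is the number of vertices and may run through a subsequence.

A \emph{history} is a bounded sequence $\bm=(m_1,m_2,\dots)$ in $\HH$, with $m_1$ the most recent entry. A sequence $(m(k))_{k\ge0}$ is extended by $m(k)=m(0)$ for $k<0$, and we write $m^{<k}=(m(k-1),m(k-2),\dots)$.

\subsection{The closed equation on a regular tree}

\begin{Condition}\label{cond:rule}
For all $x\in\X$ and $h\in\HH$, the vector $p(\cdot\,|\,x,h)$ is a strictly positive probability vector, twice continuously differentiable in $h$. There are constants $a\in[0,1)$ and $L>0$ such that:
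\begin{enumerate}
\item $\dtv\big(p(\cdot\,|\,x,h),p(\cdot\,|\,x',h)\big)\le a$ for all $x,x',h$.
\item $|\nabla_h\log p(y\,|\,x,h)|\le L$ and $\|\nabla^2_h\log p(y\,|\,x,h)\|_{\mathrm{op}}\le L^2$ for all $x,y,h$.
\item $\rho:=a+16L\lambda_\kappa<1$.
\end{enumerate}
\end{Condition}

Note that \eqref{eq:regime} implies (3).

\begin{Example}
{\ }
\begin{enumerate}[(a)]
\item Let $p$ be smooth and strictly positive on a neighborhood of $\Delta$. Compose it with a smooth map from $\HH$ into that neighborhood which is the identity on $\Delta$ and constant outside a compact set. This does not change \eqref{eq:pca}, and it yields (1) and (2) with constants independent of $\kappa$. Hence Condition \ref{cond:rule} holds for all large $\kappa$.
\item Let $p(y\,|\,x,h)\propto\exp(\beta\kappa(Mh)_y)$, where $M$ is any matrix with $\|M\|_{\mathrm{op}}\le1$, not necessarily symmetric. Then one can take $a=0$ and $L=\sqrt2\beta\kappa$, so Condition \ref{cond:rule} holds for $0<\beta\le1/(46\sqrt\kappa)$. Dobrushin's condition, by contrast, requires $\beta=O(1/\kappa)$ in general.
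\end{enumerate}
\end{Example}

\begin{Construction}[Steered dynamics on the tree]\label{constr}
{\ }
\begin{enumerate}[(i)]
\item Let $\nu$ be an invariant law and $m\in\HH$. Sample $x$ from $\nu$, and update the vertices independently, giving $v$ the law
\[
p\big(\cdot\,\big|\,x_v,\ \mu_v(x)-\bar\nu+m\big).
\]
Let $S_m\nu$ be the law of the result.
\item For a history $\bm$, an i.i.d.\ law $\nu^0$ and $T\ge0$, set $\nu^T[\bm]=S_{m_1}S_{m_2}\cdots S_{m_T}\nu^0$.
\end{enumerate}
\end{Construction}

Constant configurations count as i.i.d.\ laws. When $m=\bar\nu$, the map $S_m$ performs one step of \eqref{eq:pca}.

\begin{Theorem}[Exact closure on regular trees]\label{thm:tree}
Suppose Condition \ref{cond:rule} holds, and let $g$ be an observable.
\begin{enumerate}[(i)]
\item As $T\to\infty$, $\nu^T[\bm]$ converges weakly to a law $\nu[\bm]$ that does not depend on $\nu^0$. Moreover,
\begin{align}
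\big|\nu^T[\bm](g)-\nu[\bm](g)\big|&\le b(g)\rho^T,\label{eq:forget}\\
\big|\nu[\bm](g)-\nu[\bm'](g)\big|&\le\tfrac12Lb(g)\sum_{j\ge1}\rho^{j-1}|m_j-m'_j|.\label{eq:fade}
\end{align}
We write $\Phi(\bm)$ for the one-vertex marginal of $\nu[\bm]$, and $\Psi(m)=\Phi(m,m,\dots)$.
\item Let $X$ solve \eqref{eq:pca} on $\T$ with i.i.d.\ initial states, and let $m(k)$ be the law of $X_v(k)$. Then
\[
\big|\E g(X(k))-\nu[m^{<k}](g)\big|\le b(g)\rho^k,\qquad k\ge0 .
\]
In particular, each coordinate of $m(k)-\Phi(m^{<k})$ is at most $\rho^k$ in absolute value.
\item If a sequence $(m(k))_{k\in\Z}$ in $\Delta$ solves the closed equation
\begin{equation}\label{eq:closed}
m(k)=\Phi(m^{<k}),\qquad k\in\Z,
\end{equation}
then the laws $\nu[m^{<k}]$ evolve according to \eqref{eq:pca}. Every limit point, as $k\to\infty$, of the law of $X(k)$ in (ii) equals $\nu[m^{<0}]$ for such a solution. Every fixed point $m$ of $\Psi$ is the marginal of the stationary law $\nu[m,m,\dots]$.
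\end{enumerate}
\end{Theorem}

\begin{Remark}
The law $\nu^T[\bm]$ is that of an automaton with a time-dependent rule. Its neighborhood marginal can therefore be computed by $T$ steps of the local-field equation of \cite{LRW}. By \eqref{eq:forget}, evaluating $\Phi$ to accuracy $\eps$ takes $T=O(\log(1/\eps))$ such steps, however large $k$ is.
\end{Remark}

\subsection{Approximation of dynamics on finite graphs}

\begin{Condition}\label{cond:graph}
The $\kappa$-regular graphs $G_n$ converge locally to $\T$, and $a+16L\limsup_n\lambda(G_n)<1$.
\end{Condition}

Uniformly random $\kappa$-regular graphs converge locally to $\T$ in probability. By Friedman's theorem \cite{Fr}, they also satisfy $\lambda(G_n)\to\lambda_\kappa$ in probability. So under Condition \ref{cond:rule} the results below apply to them. Let $X^n$ solve \eqref{eq:pca} on $G_n$, and put $m_n(k)=\bar\mu(X^n(k))$.

\begin{Theorem}[The closed equation holds for exponentially long times]\label{thm:graph}
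Suppose Conditions \ref{cond:rule} and \ref{cond:graph} hold. For every observable $g$ and every $\eps>0$ there are $T<\infty$ and $c>0$ such that, for all large $n$ and every initial configuration,
\[
\PP\Big(\big|g_{G_n}(X^n(k))-\nu[m_n^{<k}](g)\big|\le\eps\ \text{ for all }T\le k\le e^{cn}\Big)\ge1-e^{-cn}.
\]
\end{Theorem}

Taking $r=0$ shows that $m_n$ is an approximate solution of \eqref{eq:closed}. To compare it with a given solution we need stability. Call the sequence $m$ of Theorem \ref{thm:tree}(ii) \emph{stable} if for every $\eps>0$ there are $\delta>0$ and $k_0$ with the following property. Whenever $k_1\ge k_0$ and $m'$ is a sequence in $\Delta$ with
\begin{equation}\label{eq:pseudo}
|m'(k)-m(k)|\le\delta\quad(k\le k_1),\qquad |m'(k)-\Phi(m'^{<k})|\le\delta\quad(k>k_1),
\end{equation}
we have $\sup_k|m'(k)-m(k)|\le\eps$.

\begin{Corollary}[Uniform validity of the local-field approximation]\label{cor:uniform}
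Suppose Conditions \ref{cond:rule} and \ref{cond:graph} hold. Let $X^n$ and $X$ start from i.i.d.\ states with the same law, and suppose that $m$ is stable. For every observable $g$ and every $\eps>0$ there is $c>0$ such that
\[
\PP\Big(\max_{0\le k\le e^{cn}}\big|g_{G_n}(X^n(k))-\E g(X(k))\big|>\eps\Big)\to0 .
\]
\end{Corollary}

\subsection{Smoothness at large degree}

We now fix a family of rules that do not depend on the current state of the vertex.

\begin{Condition}\label{cond:smooth}
The rule $p_\beta(y\,|\,h)$ is defined for $(\beta,h)\in\R\times\HH$ and is bounded below by a positive constant. It is smooth in $(\beta,h)$, and each of its derivatives is bounded.
\end{Condition}

Condition \ref{cond:rule} then holds for large $\kappa$, with $a=0$, with $L$ independent of $\beta$ and $\kappa$, and with $\rho\le32L/\sqrt\kappa$. We write $\Phi_\kappa(\beta,\bm)$ and $\Psi_\kappa(\beta,m)$ for the corresponding maps. The \emph{mean field map} is $p_\beta(m):=p_\beta(\cdot\,|\,m)$.

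\begin{Theorem}[The closed equation is a smooth perturbation of the mean field map]\label{thm:smooth}
Suppose Condition \ref{cond:smooth} holds, and let $\ell\ge1$. There is $C<\infty$ such that the following hold for all $\kappa\ge C$.
\begin{enumerate}[(i)]
\item The remainder $R(\beta,\bm)=\Phi_\kappa(\beta,\bm)-p_\beta(m_1)$ satisfies $|R|\le C\kappa^{-1/4}$ and
\[
|R(\beta,\bm)-R(\beta,\bm')|\le C\kappa^{-1/4}\sup_j|m_j-m_j'| .
\]
\item $\Psi_\kappa$ is of class $C^\ell$ on $\R\times\HH$, and $\|\Psi_\kappa-p\|_{C^\ell}\le C\kappa^{-1/4}$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{cor:mf}
Suppose Condition \ref{cond:smooth} holds. Fix $\beta$ and $m(0)\in\Delta$, and let $\hat m$ be the orbit of $m(0)$ under $p_\beta$. Suppose that, for some $C_0<\infty$ and $\gamma<1$, the derivatives $A_k=Dp_\beta(\hat m(k))$ satisfy $\|A_{k-1}\cdots A_j\|\le C_0\gamma^{k-j}$ for all $0\le j\le k$. Then for all large $\kappa$ the sequence $m$ is stable, and $\sup_k|m(k)-\hat m(k)|=O(\kappa^{-1/4})$.
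\end{Corollary}

The hypothesis holds whenever $\hat m$ converges to a hyperbolic attracting fixed point or cycle. So such phases and collective oscillations persist at fixed large degree. By Corollary \ref{cor:uniform}, they last for exponentially long times on random regular graphs, with the local statistics of the tree.

\subsection{Critical behavior}

Let $\X=\{-1,1\}$. We identify a law on $\X$ with its mean $s\in[-1,1]$ and consider the rules
\begin{equation}\label{eq:spin}
p_\beta(\pm1\,|\,s)=\tfrac12\big(1\pm\beta f(s)\big),\qquad 0\le\beta\le\beta_1 .
\end{equation}

\begin{Condition}\label{cond:crit}
The function $f:[-1,1]\to[-1,1]$ is smooth, odd and nondecreasing, with $f''<0$ on $(0,1]$ and $f'''(0)<0$. Moreover, $\beta_0:=1/f'(0)<\beta_1<1$.
\end{Condition}

The main example is $f(s)=(3s-s^3)/2$, for which $\beta_0=2/3$. With probability $\beta$ a vertex adopts the majority of three neighbors sampled with replacement, and otherwise it takes a uniformly random spin.

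We extend \eqref{eq:spin} by smooth cutoffs to a family satisfying Condition \ref{cond:smooth}, keeping $f$ odd. Let $s(k)$ be the mean spin on $\T$ at time $k$, starting from all spins $+1$. The automaton is attractive, so $s(k)$ decreases to a limit $s^+(\beta)\ge0$. We call the automaton \emph{ergodic} if its law converges to the same limit from every initial configuration.

\begin{Theorem}[A single critical point with mean field exponents]\label{thm:critical}
Suppose Condition \ref{cond:crit} holds. For every sufficiently large $\kappa$ there is $\beta_c=\beta_0+O(\kappa^{-1/4})$ such that the following hold for $\beta\in[0,\beta_1]$.
\begin{enumerate}[(i)]
\item The automaton on $\T$ is ergodic if and only if $\beta\le\beta_c$.
\item $s^+(\beta)/\sqrt{\beta-\beta_c}$ converges to a limit in $(0,\infty)$ as $\beta\downarrow\beta_c$.
\item At $\beta=\beta_c$, the sequence $\sqrt{k+1}\,s(k)$ is bounded above and below by positive constants.
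\item Let $G_n$ satisfy Condition \ref{cond:graph}, and start $X^n$ from all spins $+1$. For each $\eps>0$ there are $T$ and $c>0$ such that, with probability tending to one, the average spin of $X^n(k)$ is within $\eps$ of $s^+(\beta)$ for all $T\le k\le e^{cn}$. If $\beta\le\beta_c$, this holds from every initial configuration.
\end{enumerate}
\end{Theorem}

\section{Steered Markov chains on finite graphs}\label{se:finite}

Assume Condition \ref{cond:rule} throughout this section. Fix a $\kappa$-regular graph $G=(V,E)$ with $n$ vertices, write $\lambda=\lambda(G)$, and suppose that $\rho_G:=a+16L\lambda<1$. For $m\in\HH$, let $P_m$ be the Markov kernel on $\X^V$ given by
\[
P_m(x,\cdot)=\bigotimes_{u\in V}p\big(\cdot\,\big|\,x_u,h_u(x)\big),\qquad
h_u(x)=m+\sum_{v}J_{uv}\delta_{x_v}=\mu_u(x)-\bar\mu(x)+m .
\]
If $\bar\mu(x)=m$, then $P_m(x,\cdot)$ is the transition law of \eqref{eq:pca}.

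Let $x^{v,y}$ be the configuration $x$ with $x_v$ replaced by $y$. For $F:\X^V\to\R$ define
\[
D_vF(x)=\max_{y,y'}\big|F(x^{v,y})-F(x^{v,y'})\big|,\qquad
\Lip(F)=\max_x\Big(\sum_vD_vF(x)^2\Big)^{1/2}.
\]
An observable satisfies $D_vg_G\le b(g)/n$, so $\Lip(g_G)\le b(g)/\sqrt n$.

\begin{Proposition}[Contraction]\label{prop:contract}
For every $m\in\HH$ and every $F$, we have $\Lip(P_mF)\le\rho_G\Lip(F)$.
\end{Proposition}

The proof uses two lemmas, which are proved in Appendix \ref{se:app}.

\begin{Lemma}\label{le:product}
Let $\pi=\bigotimes_v\pi_v$ and $\pi'=\bigotimes_v\pi'_v$ be product measures on $\X^V$. Then:
\begin{enumerate}[(i)]
\item $|\pi(F)-\pi'(F)|\le\Lip(F)\big(\sum_v\dtv(\pi_v,\pi'_v)^2\big)^{1/2}$.
\item $\Var_\pi(F)\le\Lip(F)^2/4$.
\item $\pi(|F-\pi(F)|>t)\le2\exp(-t^2/(2\Lip(F)^2))$ for $t>0$.
\end{enumerate}
\end{Lemma}

\begin{Lemma}[A Bessel inequality]\label{le:bessel}
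Let $(\xi_u)_{u\in V}$ be independent $\X$-valued random variables. For $u,v\in V$, let $r_{uv}$ be a function of $\xi_u$ with mean zero, and set $Z_v=\prod_u(1+r_{uv})$. Suppose that
\[
\E\sum_u\Big(\sum_vc_vr_{uv}\Big)^2\le\eta|c|^2\qquad\text{for all }c\in\R^V .
\]
Then $\E(Z_v-1)^2\le e^\eta-1$ for each $v$, and for every $F$,
\[
\sum_v\big(\E[F(\xi)(Z_v-1)]\big)^2\le(e^\eta-1)\Var F(\xi).
\]
\end{Lemma}

We also record a consequence of Condition \ref{cond:rule}(2). Since $\sum_y|\nabla_hp(y\,|\,x,h)|\le L$,
\begin{equation}\label{eq:tvlip}
\dtv\big(p(\cdot\,|\,x,h),p(\cdot\,|\,x,h')\big)\le\tfrac12L|h-h'| .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:contract}]
Note that $L\lambda<1/16$, that $|J_{uv}|\le\lambda$, and that $\sum_uJ_{uv}^2\le\lambda^2$. Fix $x$ and write $h_u=h_u(x)$. Let $\xi$ have law $P_m(x,\cdot)$, and let $\|\cdot\|$ denote the $L^2$ norm of functions of $\xi$.

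\emph{Step 1: separating the two roles of $x_v$.} Let $Q_v(y,z)$ be the integral of $F$ against $\bigotimes_up(\cdot\,|\,x^{v,y}_u,h_u(x^{v,z}))$. Thus $P_mF(x^{v,y})=Q_v(y,y)$. Choose $y_v$ to maximize $|Q_v(y,y)-Q_v(y,x_v)|$, and put $I_v=Q_v(y_v,y_v)-Q_v(y_v,x_v)$. The measures defining $Q_v(y,x_v)$ and $Q_v(y',x_v)$ differ only in the factor at $v$, and there by at most $a$ in total variation. Hence
\begin{equation}\label{eq:split}
D_v(P_mF)(x)\le a\,\E D_vF(\xi)+2|I_v| .
\end{equation}

\emph{Step 2: likelihood ratios.} Let $w_v=\delta_{y_v}-\delta_{x_v}$, so that $|w_v|\le\sqrt2$ and $h_u(x^{v,y_v})=h_u+J_{uv}w_v$. Put $r_{vv}=0$ and
\[
r_{uv}=\frac{p(\xi_u\,|\,x_u,h_u+J_{uv}w_v)}{p(\xi_u\,|\,x_u,h_u)}-1,\qquad u\ne v .
\]
These variables have mean zero. Let $\gamma_u=\nabla_h\log p(\xi_u\,|\,x_u,h_u)$, so $|\gamma_u|\le L$. For $u\ne v$, the number $\log(1+r_{uv})$ has absolute value at most $\sqrt2L|J_{uv}|\le1$, and it is within $L^2J_{uv}^2$ of $J_{uv}\langle\gamma_u,w_v\rangle$. Since $|e^t-1-t|\le t^2$ for $|t|\le1$,
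\[
\big|r_{uv}-J_{uv}\langle\gamma_u,w_v\rangle\big|\le3L^2J_{uv}^2,\qquad u\neq v .
\]
The matrix $J$ with its diagonal removed has operator norm at most $2\lambda$. The matrix $(J_{uv}^2)$ has row and column sums at most $\lambda^2$, so its norm is at most $\lambda^2$. Therefore, for every realization of $\xi$ and every $c\in\R^V$,
\begin{align*}
\Big(\sum_u\Big(\sum_vc_vr_{uv}\Big)^2\Big)^{1/2}
&\le L\Big(\sum_u\Big|\sum_{v\ne u}J_{uv}c_vw_v\Big|^2\Big)^{1/2}+3L^2\lambda^2|c|\\
&\le\Big(2\sqrt2+\frac3{16}\Big)L\lambda|c| .
\end{align*}
So Lemma \ref{le:bessel} applies with $\eta=10L^2\lambda^2$, for which $e^\eta-1\le16L^2\lambda^2$. Together with Lemma \ref{le:product}(ii), it gives
\begin{equation}\label{eq:Z}
\|Z_v-1\|\le4L\lambda,\qquad
\Big(\sum_v\big(\E[F(\xi)(Z_v-1)]\big)^2\Big)^{1/2}\le2L\lambda\,\Lip(F).
\end{equation}

\emph{Step 3: bounding $I_v$.} Let $F_v$ and $\tilde F_v$ be the averages of $F(\xi^{v,y})$ over $y$ with laws $p(\cdot\,|\,y_v,h_v)$ and $p(\cdot\,|\,y_v,h_v+J_{vv}w_v)$, respectively. Then $Q_v(y_v,x_v)=\E F_v$ and $Q_v(y_v,y_v)=\E[\tilde F_vZ_v]$. Consequently
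\[
I_v=\E\big[(\tilde F_v-F_v)Z_v\big]+\E\big[(F_v-F(\xi))(Z_v-1)\big]+\E\big[F(\xi)(Z_v-1)\big].
\]
By \eqref{eq:tvlip}, $|\tilde F_v-F_v|\le L\lambda D_vF(\xi)$. Also $|F_v-F(\xi)|\le D_vF(\xi)$ and $\|Z_v\|\le2$. By \eqref{eq:Z}, the first two terms therefore total at most $6L\lambda\|D_vF(\xi)\|$ in absolute value. Since $\sum_v\|D_vF(\xi)\|^2\le\Lip(F)^2$, the second bound in \eqref{eq:Z} yields $(\sum_vI_v^2)^{1/2}\le8L\lambda\Lip(F)$. Taking the $\ell^2$ norm over $v$ in \eqref{eq:split} completes the proof.
\end{proof}

For a history $\bm$ and an observable $g$, let
\[
U_G^T(\bm;x)=P_{m_T}\cdots P_{m_1}g_G(x).
\]
This is the expectation of $g_G$ after the chain started at $x$ has been steered by $m_T,\dots,m_1$, in that order.

\begin{Corollary}\label{cor:est}
For all $x,x',\bm,\bm'$ and $T$,
\begin{align}
|U^T_G(\bm;x)-U^T_G(\bm;x')|&\le b(g)\rho_G^T,\label{eq:osc}\\
|U^T_G(\bm;x)-U^T_G(\bm';x)|&\le\tfrac12Lb(g)\sum_{j=1}^T\rho_G^{j-1}|m_j-m_j'| .\label{eq:lipm}
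\end{align}
\end{Corollary}

\begin{proof}
By Proposition \ref{prop:contract}, $\Lip(U^j_G(\bm;\cdot))\le b(g)\rho_G^j/\sqrt n$. Lemma \ref{le:product}(i), applied to two point masses, gives \eqref{eq:osc}. The same lemma and \eqref{eq:tvlip} give $|P_mF-P_{m'}F|\le\frac12L|m-m'|\sqrt n\,\Lip(F)$. Changing the targets one at a time proves \eqref{eq:lipm}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tree}}

We first identify the local limit of the steered chain.

\begin{Lemma}\label{le:local}
Let $G_n$ converge locally to $\T$, and fix $T$, $\bm$ and an i.i.d.\ law $\nu^0$. Run the chain on $G_n$ from i.i.d.\ states with marginal $\bar\nu^0$, using the kernels $P_{m_T},\dots,P_{m_1}$. Then $g_{G_n}$, evaluated at the final configuration, converges in probability to $\nu^T[\bm](g)$. Likewise, for \eqref{eq:pca} with i.i.d.\ initial states, $g_{G_n}(X^n(k))\to\E g(X(k))$ in probability for each fixed $k$.
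\end{Lemma}

\begin{proof}
Call the steered chain $W$. Let $\bar\nu_i$ be the one-vertex marginal after $i$ steps of the construction of $\nu^T[\bm]$. Define a second chain $Y$ on $G_n$, with $Y(0)=W(0)$, by using the deterministic vector $\bar\nu_i$ in place of $\bar\mu(Y(i))$ at step $i$.

Each $Y_v(i)$ is a function of independent variables within distance $i$ of $v$. So $g_{G_n}(Y(i))$ has variance $O(1/n)$, and its mean converges to the value on the tree. The same argument proves the last assertion of the lemma.

Couple $W$ and $Y$ optimally at each vertex and step, and let $d_i$ be the expected fraction of vertices at which they differ at time $i$. By \eqref{eq:tvlip},
\[
d_{i+1}\le(1+\sqrt2L)d_i+\tfrac12L\,\E|\bar\mu(Y(i))-\bar\nu_i| .
\]
The last term tends to zero, so $d_T\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
By Friedman's theorem we can choose graphs $G_n$ that converge locally to $\T$ and have $\rho_{G_n}\to\rho$.

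(i) Let $T'\ge T$, and consider $\nu^T[\bm](g)$ and $\nu^{T'}[\bm](g)$, possibly with different initial laws. By Lemma \ref{le:local}, both are limits of averages of the function $U^T_{G_n}(\bm;\cdot)$. By \eqref{eq:osc} they differ by at most $b(g)\rho^T$. This proves the convergence, its independence of $\nu^0$, and \eqref{eq:forget}. Letting $n\to\infty$ and then $T\to\infty$ in \eqref{eq:lipm} gives \eqref{eq:fade}.

(ii) Take $\nu^0$ to be the law of $X(0)$. By induction on $k$, the law of $X(k)$ is $\nu^k[m^{<k}]$. Now apply \eqref{eq:forget}.

(iii) Each $S_m$ is weakly continuous, so $\nu[m_1,m_2,\dots]=S_{m_1}\nu[m_2,m_3,\dots]$. If \eqref{eq:closed} holds, then $\nu[m^{<k}]$ has marginal $m(k)$. Hence $\nu[m^{<k+1}]=S_{m(k)}\nu[m^{<k}]$ is obtained from it by one step of \eqref{eq:pca}. Constant solutions give the assertion about fixed points. Finally, suppose that the law of $X(k_i)$ converges, where $k_i\to\infty$. Pass to a subsequence along which $m(k_i+k)$ converges for every $k\in\Z$. By (ii) and \eqref{eq:fade}, the limiting sequence solves \eqref{eq:closed}, and the limiting law has the stated form.
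\end{proof}

\subsection{Proofs of Theorem \ref{thm:graph} and Corollary \ref{cor:uniform}}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
Write $b=b(g)$. Choose $\hat\rho\in[\rho,1)$ with $\rho_{G_n}\le\hat\rho$ for all large $n$, and $T\geq1$ with $b\hat\rho^T\le\eps/4$. Let $x_0$ be a constant configuration. By Lemma \ref{le:local}, $U^T_{G_n}(\bm;x_0)\to\nu^T[\bm](g)$. By \eqref{eq:lipm}, this convergence is uniform over $(m_1,\dots,m_T)\in\Delta^T$. Combining it with \eqref{eq:osc} and \eqref{eq:forget}, we find that for large $n$,
\begin{equation}\label{eq:unif}
\big|U^T_{G_n}(\bm;x)-\nu[\bm](g)\big|\le3\eps/4\qquad\text{for all $x$ and all histories $\bm$ in }\Delta .
\end{equation}

Next fix $\bm$ and $x$, and let $W(0)=x,W(1),\dots,W(T)$ be the chain steered by $m_T,\dots,m_1$. The sequence $U_{G_n}^{T-i}(\bm;W(i))$ is a martingale. Given $W(i)$, its next value is a function, with $\Lip$ at most $b/\sqrt n$, of independent variables. By Lemma \ref{le:product}(iii) and a union bound over the $T$ increments,
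\begin{equation}\label{eq:conc}
\PP\big(|g_{G_n}(W(T))-U^T_{G_n}(\bm;x)|>\eps/4\big)\le2T\exp\Big(-\frac{\eps^2n}{32T^2b^2}\Big).
\end{equation}

Now let $k\ge T$ and condition on $X^n(k-T)=x$. Consider a path from time $k-T$ to time $k$ whose empirical measure at time $k-j$ is $m_j$, for $j=1,\dots,T$. This path has the same probability under \eqref{eq:pca} as under the chain steered by $m_T,\dots,m_1$. There are at most $(n+1)^{qT}$ possible values of $(m_1,\dots,m_T)$. Summing \eqref{eq:conc} over them and using \eqref{eq:unif}, we obtain
\[
\PP\big(|g_{G_n}(X^n(k))-\nu[m_n^{<k}](g)|>\eps\big)\le2T(n+1)^{qT}\exp\Big(-\frac{\eps^2n}{32T^2b^2}\Big).
\]
A union bound over $k\le e^{cn}$, with $c$ small, completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uniform}]
Let $\eps'>0$, and let $\delta$ and $k_0$ be given by stability for accuracy $\eps'$. Apply Theorem \ref{thm:graph} to $g$ with accuracy $\eps'$, and to the indicators of single states with accuracy $\delta/q$. Let $T$ and $c$ be valid for all of them. Fix $k_1\ge\max(k_0,T)$ with $b(g)\rho^{k_1}\le\eps'$.

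Lemma \ref{le:local} handles the times $k\le k_1$. It also shows, with Theorem \ref{thm:graph}, that with probability tending to one $m_n$ satisfies \eqref{eq:pseudo} up to time $e^{cn}$. After that time we may continue the sequence by the exact recursion. Stability then gives $|m_n(k)-m(k)|\le\eps'$ for $k\le e^{cn}$. By \eqref{eq:fade} and Theorem \ref{thm:tree}(ii), for $k_1<k\le e^{cn}$,
\[
\big|g_{G_n}(X^n(k))-\E g(X(k))\big|\le2\eps'+\frac{Lb(g)}{2(1-\rho)}\,\eps' .
\]
Since $\eps'$ was arbitrary, the claim follows.
\end{proof}

\subsection{A counterexample}

The spectral hypothesis in Condition \ref{cond:graph} cannot be dropped.

\begin{Example}
Consider the Ising rule, in which the new spin at $v$ has mean $\tanh(\beta\sum_{u\sim v}x_u)$. Take $\beta=2/\kappa$ with $\kappa$ large. Then Condition \ref{cond:rule} holds and $(\kappa-1)\tanh\beta>1$. Let $G_n$ be bipartite with girth tending to infinity, and start with $+1$ on one side and $-1$ on the other.

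The two parity classes of space-time evolve independently. Each is an alternating Gibbs sampler started from a constant configuration. So at every fixed time the average spin tends to zero, while the average of $X_uX_v$ over edges tends to at most $-(s^*)^2$. Here $s^*>0$ is the spontaneous magnetization of the Ising model on $\T$. From unbiased i.i.d.\ spins, both averages tend to zero. The two processes have the same limiting history of empirical measures and different edge statistics at all times, so the conclusion of Theorem \ref{thm:graph} fails.
\end{Example}

\section{Trees of large degree}\label{se:large}

\subsection{Proofs of Theorem \ref{thm:smooth} and Corollary \ref{cor:mf}}

A \emph{unit line} is a map $t\mapsto(\beta+t\beta',(m_j+tw_j)_{j\ge1})$, $t\in\R$, where $|\beta'|\le1$ and the $w_j$ are vectors parallel to $\HH$ with $|w_j|\le1$. The next lemma is proved in Appendix \ref{se:app}. Its bound grows exponentially in $T$, but at a rate that does not depend on the degree.

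\begin{Lemma}\label{le:crude}
Suppose Condition \ref{cond:smooth} holds, and let $K\ge1$. There is $M\ge1$, depending only on $K$ and the family $p$, with the following property. For every regular graph $G$, every $x$ and $T$, and $g$ the indicator of a single state, the $K$-th derivative of $U_G^T(\bm;x)$ along any unit line is bounded by $qM^T$.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $g$ be the indicator of a state $y$, let $x_0$ be a constant configuration, and take $K=2\ell+2$ in Lemma \ref{le:crude}. Choose $G_n$ as in the proof of Theorem \ref{thm:tree}. For large $n$ we have $\rho_{G_n}\le\hat\rho:=32L/\sqrt\kappa$. We take $\kappa$ so large that $\hat\rho M\le1/4$.

Because $x_0$ is constant, $U^1_{G_n}(\bm;x_0)=p_\beta(y\,|\,m_1)$. For $T\ge1$, consider
\[
u_T=U^{T+1}_{G_n}(\bm;x_0)-U^T_{G_n}(\bm;x_0)
\]
as a function on a unit line. The first term is an average of $U^T_{G_n}(\bm;\cdot)$, so $\|u_T\|_\infty\le\hat\rho^T$ by \eqref{eq:osc}. By Lemma \ref{le:crude}, $\|u_T^{(K)}\|_\infty\le2qM^{T+1}$. The Landau--Kolmogorov inequality states that $\|u^{(i)}\|_\infty\le C_K\|u\|_\infty^{1-i/K}\|u^{(K)}\|_\infty^{i/K}$ for smooth $u$ on $\R$ and $0\le i\le K$. For $i\le\ell+1=K/2$ it gives
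\[
\|u_T^{(i)}\|_\infty\le C(\hat\rho M)^{T/2},
\]
with $C$ independent of $\kappa$, $n$ and $T$. Summing over $T\ge1$ shows that $U^T_{G_n}(\bm;x_0)-p_\beta(y\,|\,m_1)$ and its derivatives of order at most $\ell+1$, along any unit line, are $O(\hat\rho^{1/2})=O(\kappa^{-1/4})$. This bound is uniform in $n$ and $T$.

Let $n\to\infty$ and then $T\to\infty$. The bounds of orders zero and one give (i). For (ii), restrict to constant histories. By polarization, the directional bounds control all partial derivatives in $(\beta,m)$ of order at most $\ell+1$. The Arzel\`a--Ascoli theorem then gives (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mf}]
Implied constants do not depend on $\kappa$. By Theorems \ref{thm:tree}(ii) and \ref{thm:smooth}(i), the difference $e=m-\hat m$ satisfies
\[
e(k+1)=A_ke(k)+O\big(|e(k)|^2+\kappa^{-1/4}\big),\qquad e(0)=0 .
\]
Variation of constants and induction give $\sup_k|e(k)|=O(\kappa^{-1/4})$ for large $\kappa$.

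Now let $m'$ satisfy \eqref{eq:pseudo}, and put $e'=m'-m$ and $E_k=\max_{j\le k}|e'(j)|$. By the Lipschitz bound in Theorem \ref{thm:smooth}(i), for $k\ge k_1$,
\[
e'(k+1)=A_ke'(k)+O\big((\kappa^{-1/4}+E_k)E_k+\delta+\rho^{k_1}\big).
\]
Variation of constants gives $E_{k+1}\le C(\delta+\rho^{k_1})+C(\kappa^{-1/4}+E_k)E_k$, for some $C\geq1$. If $\kappa$ and $k_1$ are large and $\delta$ is small, induction yields $E_k\le2C(\delta+\rho^{k_1})$ for all $k$. This proves stability.
\end{proof}

\subsection{Proof of Theorem \ref{thm:critical}}

We regard $\Phi$ and $\Psi$ as scalar functions of mean spins, and we take $\kappa$ large without further comment. Reversing all spins shows that $\Psi(\beta,s)$ is odd in $s$. Put
\[
\psi(\beta,s)=\frac{\Psi(\beta,s)}{s}=\int_0^1\partial_s\Psi(\beta,us)\,du .
\]
By Theorem \ref{thm:smooth} with $\ell=4$, the function $\psi$ is even in $s$ and is within $O(\kappa^{-1/4})$ of $\beta f(s)/s$ in $C^3([0,\beta_1]\times[-1,1])$.

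\begin{proof}[Proof of (i) and (ii)]
Condition \ref{cond:crit} implies that $f(1)\le f(s)/s\le f'(0)$ and that $s^{-1}(f(s)/s)'$ is negative and bounded away from zero on $(0,1]$. Since $\partial_s\psi(\beta,s)=s\int_0^1\partial_s^2\psi(\beta,us)\,du$, there are constants $c,C>0$, independent of $\kappa$, such that
\begin{equation}\label{eq:psi}
\psi\ge c,\qquad\partial_\beta\psi\ge c,\qquad-Cs\le\partial_s\psi\le-cs\qquad\text{on }[\beta_0/2,\beta_1]\times[0,1].
\end{equation}
Moreover, $\psi<1$ when $\beta\le\beta_0/2$, and $\psi(\beta,1)<1$ for all $\beta\leq\beta_1$. Hence $\psi(\beta,0)=1$ has a unique solution $\beta_c$, and $\beta_c=\beta_0+O(\kappa^{-1/4})$. The map $\Psi(\beta,\cdot)$ has no fixed point in $(0,1]$ if $\beta\le\beta_c$, and it has exactly one if $\beta>\beta_c$.

By Theorem \ref{thm:tree}(ii), $s^+(\beta)$ is a fixed point. By Theorem \ref{thm:tree}(iii), every fixed point is the mean spin of a stationary law, and so is at most $s^+(\beta)$ by attractiveness. Thus $s^+(\beta)$ is the largest fixed point.

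Couple the processes from all initial configurations monotonically. The two extreme processes differ at a given vertex at time $k$ with probability $s(k)$. So the automaton is ergodic exactly when $s^+(\beta)=0$, which proves (i).

For $\beta>\beta_c$ we have $\psi(\beta,s^+)=1$, and $s^+\to0$ as $\beta\downarrow\beta_c$ by \eqref{eq:psi}. Taylor expansion at $(\beta_c,0)$ gives
\[
0=(\beta-\beta_c)\big(\partial_\beta\psi(\beta_c,0)+o(1)\big)+\tfrac12(s^+)^2\big(\partial_s^2\psi(\beta_c,0)+o(1)\big).
\]
By \eqref{eq:psi}, the first coefficient is positive and the second is negative. This proves (ii).
\end{proof}

For the remaining parts, fix $\beta$ and drop it from the notation. Summing \eqref{eq:fade} by parts gives, for any history $(s_1,s_2,\dots)$ in $[-1,1]$,
\begin{equation}\label{eq:incr}
|\Phi(s_1,s_2,\dots)-\Psi(s_1)|\le C\sum_{i\ge1}\rho^i|s_i-s_{i+1}|,
\end{equation}
where $C$ does not depend on $\kappa$.

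\begin{proof}[Proof of (iii)]
Let $\beta=\beta_c$. By \eqref{eq:psi}, there are $0<c_1\le c_2$ and $\theta\in(0,1)$, independent of $\kappa$, such that
\[
c_1s^3\le s-\Psi(s)\le c_2s^3,\qquad\Psi(s)\ge2\theta s,\qquad s\in[0,1].
\]
Put $d(k)=s(k)-s(k+1)\ge0$ and $r(k)=s(k+1)-\Psi(s(k))$. By Theorem \ref{thm:tree}(ii) and \eqref{eq:incr},
\[
|r(k)|\le C\sum_{i=1}^k\rho^id(k-i)+2\rho^{k+1}.
\]
We show by induction that
\begin{equation}\label{eq:ind}
\tfrac12c_1s(k)^3\le d(k)\le2c_2s(k)^3,\qquad s(k+1)\ge\theta s(k).
\end{equation}
Suppose this holds at all times before $k$. Then $s(k-i)\le\theta^{-i}s(k)$ for $i\le k$, and in particular $1\le\theta^{-k}s(k)$. Hence
\[
|r(k)|\le\Big(2c_2C\sum_{i\ge1}(\rho/\theta^3)^i+2\rho(\rho/\theta^3)^k\Big)s(k)^3\le\min(c_1/2,\theta)\,s(k)^3,
\]
because $\rho\le32L/\sqrt\kappa$ is small. This gives \eqref{eq:ind} at time $k$. By \eqref{eq:ind}, the differences $s(k+1)^{-2}-s(k)^{-2}$ are bounded above and below by positive constants, which proves (iii).
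\end{proof}

\begin{proof}[Proof of (iv)]
Let $\beta\le\beta_c$, and choose $T$ with $s(T)<\eps/2$. In the monotone coupling, $X^n(k)$ lies between the two processes restarted at time $k-T$ from the constant configurations. Their average spins have means $\pm s(T)+o(1)$. They are functions of $nT$ independent variables, each of which has an effect $O(1/n)$. The bounded differences inequality and a union bound over $k$ prove the claim.

Let $\beta>\beta_c$. By Corollary \ref{cor:uniform}, it suffices to show that the sequence $s$ is stable. Let $s'$ satisfy \eqref{eq:pseudo}, and put
\[
z_k=s'(k+1)-s'(k),\qquad M_k=\sum_{i\ge1}2^{-i}z_{k-i}^2,\qquad r_k=s'(k+1)-\Psi(s'(k)).
\]
Since $\rho$ is small, \eqref{eq:incr} and the Cauchy--Schwarz inequality give $|r_k|\le\frac18\sqrt{M_k}+2\delta$ for $k\ge k_1$. Thus $2r_k^2\le M_k/16+16\delta^2$.

Define $H$ by $H'(s)=s-\Psi(s)$ and $H(s^+)=0$. Then $H''\le5/4$ on $[-1,1]$, because $f'\ge0$. Also $H''(s^+)=-s^+\partial_s\psi(s^+)>0$ by \eqref{eq:psi}. Since $H'(s'(k))=r_k-z_k$,
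\[
H(s'(k+1))-H(s'(k))\le(r_k-z_k)z_k+\tfrac58z_k^2\le-\tfrac14z_k^2+2r_k^2 .
\]
Let $\mathcal E_k=H(s'(k))+M_k/4$. Using $M_{k+1}=(z_k^2+M_k)/2$, we get for $k\ge k_1$
\[
\mathcal E_{k+1}-\mathcal E_k\le-\tfrac18z_k^2-\tfrac1{16}M_k+16\delta^2\le-c\big(H'(s'(k))^2+M_k\big)+C\delta^2 .
\]
On a small interval $I$ around $s^+$, both $H$ and $(H')^2$ are comparable to $(s-s^+)^2$. So whenever $s'(k)\in I$,
\[
\mathcal E_{k+1}\le(1-c')\mathcal E_k+C\delta^2,\qquad|z_k|\le C'\big(\sqrt{\mathcal E_k}+\delta\big),
\]
with $c'\in(0,1)$ and $C'$ depending on $\beta$ and $\kappa$. Since $s(k)\to s^+$, we can make $|s'(k_1)-s^+|$ and $\mathcal E_{k_1}$ as small as we wish by taking $k_1$ large and $\delta$ small. By induction, $s'(k)$ then remains in $I$ and $\mathcal E_k\le\mathcal E_{k_1}+C\delta^2/c'$ for all $k\ge k_1$. So $s'$ stays uniformly close to $s^+$ after time $k_1$, as does $s$. This proves stability.
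\end{proof}

\appendix

\section{Proofs of the technical lemmas}\label{se:app}

\begin{proof}[Proof of Lemma \ref{le:product}]
Let $\pi^t=\bigotimes_v((1-t)\pi_v+t\pi_v')$. Then
\[
\Big|\frac{d}{dt}\pi^t(F)\Big|\le\sum_v\dtv(\pi_v,\pi_v')\,\pi^t(D_vF).
\]
Since $\sum_v\pi^t(D_vF)^2\le\Lip(F)^2$, the Cauchy--Schwarz inequality gives (i). Part (ii) is the Efron--Stein inequality, because the variance of $F$ in the coordinate $v$ is at most $(D_vF)^2/4$. For (iii) we use \cite[Theorem 6.7]{BLM}. It states that if $F$ is a function of independent variables and $\sum_v(F(x)-\min_yF(x^{v,y}))^2\le\sigma^2$ for all $x$, then $\pi(F-\pi(F)>t)\le e^{-t^2/(2\sigma^2)}$. Apply it to $F$ and to $-F$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:bessel}]
Let $K^u$ be the positive semidefinite matrix with entries $K^u_{vw}=\E[r_{uv}r_{uw}]$, and let $K=\sum_uK^u$. The hypothesis says that $\|K\|_{\mathrm{op}}\le\eta$. By independence, the Gram matrix $\Gamma$ of the mean zero variables $Z_v-1$ has entries $\prod_u(1+K^u_{vw})-1$. Writing $\circ$ for the entrywise product, and using the order of positive semidefinite matrices,
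\[
\Gamma=\sum_{j\ge1}\ \sum_{\substack{\{u_1,\dots,u_j\}\\ \text{distinct}}}K^{u_1}\circ\dots\circ K^{u_j}\ \preceq\ \sum_{j\ge1}\frac{K^{\circ j}}{j!}.
\]
Indeed, the terms of $K^{\circ j}$ with a repeated index are positive semidefinite by the Schur product theorem. The matrix $K^{\circ j}$ is a principal submatrix of $K^{\otimes j}$, so its norm is at most $\eta^j$. Hence $\|\Gamma\|_{\mathrm{op}}\le e^\eta-1$. This bounds the diagonal entries of $\Gamma$. It also bounds the squared norm of the map $c\mapsto\sum_vc_v(Z_v-1)$ from $\R^V$ to $L^2$. Applying the adjoint of this map to $F(\xi)-\E F(\xi)$ gives the second assertion.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:crude}]
Identify $\X^V$ with the extreme points of $\Delta^V$. Fix a reference state, and use the probabilities of the other $q-1$ states as coordinates on each factor $\Delta$. Let $t$ be the parameter of the unit line. For a smooth function $F$ on $\R\times\Delta^V$ put
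\[
N_i(F)=\sum_{\alpha_1,\dots,\alpha_i}\sup|\partial_{\alpha_1}\cdots\partial_{\alpha_i}F|,\qquad N(F)=\max_{1\le i\le K}N_i(F),
\]
where each $\alpha$ runs over all coordinates, including $t$.

Let $\hat F$ be the function that agrees with $F$ on $\R\times\X^V$ and is affine in each factor $\Delta$. A partial derivative of $\hat F$ that involves the same vertex twice vanishes. Any other partial derivative is an average of iterated differences of $F$, and hence an average of the same partial derivative of $F$. Thus $N(\hat F)\le N(F)$.

For the $j$-th target, define a map of $\R\times\Delta^V$ into itself by
\[
\Theta(t,x)=\Big(t,\ \Big(p_{\beta+t\beta'}\Big(\cdot\,\Big|\,m_j+tw_j+\sum_vJ_{uv}x_v\Big)\Big)_{u\in V}\Big).
\]
Since $\sum_v|J_{uv}|\le2$, each coordinate function of $\Theta$ satisfies $N_i\le C_i$, where $C_i$ depends only on $i$ and the family $p$. By Fa\`a di Bruno's formula,
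\[
N_i(F\circ\Theta)\le\sum_{\mathcal P}N_{|\mathcal P|}(F)\prod_{B\in\mathcal P}C_{|B|},
\]
where $\mathcal P$ runs over the partitions of $\{1,\dots,i\}$. So $N(F\circ\Theta)\le MN(F)$, for some $M\geq1$ depending only on $K$ and $p$.

If $F$ is affine in each factor, then $F\circ\Theta$ agrees on $\R\times\X^V$ with the result of applying the steered kernel to $F$. One steered step therefore multiplies $N$ of the affine extension by at most $M$. The frequency $g_G$ of a single state is affine and has $N(g_G)\le q$. After $T$ steps we have $N\le qM^T$, which in particular bounds the $K$-th derivative in $t$.
\end{proof}

\end{document}
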